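# The sharp bound in the Khukhro–Makarenko theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a group has a normal (or merely subnormal) subgroup of index $n$ satisfying an outer commutator identity of weight $t$, then it has a characteristic subgroup of index at most $n^t$ satisfying this identity. This bound is best possible for every such identity. For nilpotency identities, it holds without any normality assumption. For an arbitrary subgroup and an arbitrary outer commutator identity, we obtain the bound $n^{O(t)}$.

*Key words*: characteristic subgroups, outer commutator identities, Chermak–Delgado theorem.

&nbsp;

Let $N$ be a subgroup of finite index $n$ in a group $G$. One often has to trade $N$ for a characteristic subgroup with the same good property, and wants to know how much the index grows. In several cases the growth is known to be polynomial:

- if $N$ is abelian, then some characteristic abelian subgroup has index at most $n^2$ ([ChD89] for finite groups, [PSz02] in general);
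- if $G$ is finite and $N$ is nilpotent, then the Fitting subgroup has index at most $n^3$ ([Zen21]; see [Vd00] for an earlier polynomial bound);
- if $G$ is finite and $N$ is solvable, then the solvable radical has index at most $n^\beta$, where $\beta$ is an absolute constant ([BGP97]; see [Zh26] for the optimal $\beta$).

The last two results do not preserve the nilpotency class or the derived length. The following theorem does.

**Khukhro–Makarenko Theorem** [KhM07]. *An outer commutator identity that holds in some finite-index subgroup of a group holds also in some characteristic finite-index subgroup.*

Here *outer commutators* are defined recursively. A letter is an outer commutator of weight 1. If $u$ and $v$ are outer commutators of weights $r$ and $s$, then $[u(x_1,\dots,x_r),v(x_{r+1},\dots,x_{r+s})]$ is an outer commutator of weight $r+s$. An *outer commutator identity* is an identity $w=1$ with such a word $w$. Thus nilpotency of class at most $c$ is an identity of weight $c+1$, and solvability of length at most $d$ is one of weight $2^d$.

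For an identity of weight $t$ and a normal subgroup $N$, Klyachko and Melnikova [KlM09] found a characteristic subgroup $H$ with
$$
\log_2|G:H|\le f^{t-1}(\log_2 n),\qquad\text{where } f(x)=x(x+1)
\tag{1}
$$
and $f^{t-1}$ denotes an iterate. If $N$ is not normal, $n$ has to be replaced by $n!$. The right-hand side of (1) is a polynomial of degree $2^{t-1}$ in $\log_2 n$. The later generalisations [KhKMM09] and [KlMi15] give the same estimate, and we know of no improvement for $t\ge3$. We prove that

- $|G:H|\le n^t$ if $N$ is subnormal (Theorem 1), and this is sharp for each identity (see the Example);
- the same sharp bound holds for an arbitrary subgroup $N$ if the identity is that of nilpotency (Theorem 2);
- $|G:H|\le n^{\max(\beta,\,13t/4)}$ in all cases (Theorem 3).

The proof of Theorem 1 is elementary. We replace a subgroup by a chain of subgroups, average such chains, and almost minimise a quadratic functional. This scheme comes from Kempf's theory of optimal destabilising flags [Kem78], and the cost of a chain defined below is akin to Derksen's $G$-stable rank of a tensor [Der22]. The closest earlier result is a combinatorial one, due to Klyachko and Luneva [KlL21]: a finite set meeting all members of an invariant family of sets of size at most $t$ can be replaced by an invariant one that is at most $t$ times as large.

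&nbsp;

Fix an outer commutator $w$ of weight $t$. For normal subgroups $H_1,\dots,H_t$ of $G$, let $w(H_1,\dots,H_t)$ be the subgroup generated by all values $w(h_1,\dots,h_t)$ with $h_i\in H_i$. All logarithms are binary, and $\operatorname{codim}X=\log|G:X|$. A subgroup is *strictly characteristic* if every surjective endomorphism of the group maps it into itself. We use the following standard facts.

1. The subgroup $w(H_1,\dots,H_t)$ is normal, and it distributes over products of normal subgroups in each argument (see [KlM09]).
2. If $\varphi$ is a surjective endomorphism of $G$, then $|G:\varphi(X)|\le|G:X|$ for every subgroup $X$.
3. If $K$ is a strictly characteristic subgroup of finite index in $G$, then the strictly characteristic subgroups of $K$ are strictly characteristic in $G$. Indeed, $\varphi(K)=K$ by 2.

A *$w$-chain of length $m\ge1$* in $G$ is a sequence $A=(A_0\subseteq A_1\subseteq\dots\subseteq A_m=G)$ of normal finite-index subgroups, with repetitions allowed, such that
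$$
w(A_{i_1},\dots,A_{i_t})=1\quad\text{whenever } i_1+\dots+i_t<m.
$$
Its *cost* and *energy* are
$$
c(A)=\frac1m\sum_{k=0}^{m-1}\operatorname{codim}A_k,\qquad
e(A)=\frac1{m^2}\sum_{k=0}^{m-1}(2k+1)\operatorname{codim}A_k .
$$
For instance, a normal subgroup $N$ of index $n$ satisfying $w=1$ gives the $w$-chain $(N\subseteq G)$ of length 1 and cost $\log n$.

**Lemma 1.** *Let $A$ and $B$ be $w$-chains of the same length $m$. Then the subgroups*
$$
C_k=\prod_{\substack{0\le i,j\le m\\ i+j\le k}}(A_i\cap B_j),\qquad k=0,\dots,2m,
$$
*form a $w$-chain $C$ of length $2m$, and $c(C)=\frac12\bigl(c(A)+c(B)\bigr)$. If, moreover, $B_k\not\subseteq A_{k+r}$ for some $k,r\ge0$ with $k+r\le m$, then*
$$
e(C)\le\frac{e(A)+e(B)}2-\frac{(r+1)^2}{4m^2}.
$$

**Proof.** Let $k_1+\dots+k_t<2m$. By fact 1, $w(C_{k_1},\dots,C_{k_t})$ is a product of subgroups
$$
w(A_{i_1}\cap B_{j_1},\dots,A_{i_t}\cap B_{j_t})\quad\text{with}\quad \sum_s i_s+\sum_s j_s<2m .
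$$
One of these two sums is less than $m$, so each factor is trivial. Hence $C$ is a $w$-chain.

To compute the indices, put $A_{-1}=B_{-1}=1$ and $D_{i,j}=A_i\cap B_j$. For each cell $(i,j)\ne(0,0)$ of the square $\{0,\dots,m\}^2$, put
$$
d_{ij}=\log|D_{i,j}:D_{i-1,j}D_{i,j-1}|.
$$
These numbers are finite and nonnegative. Call a nonempty set $\Delta$ of cells a *diagram* if it is closed under decreasing either coordinate, and let $D(\Delta)$ be the product of the subgroups $D_{i,j}$ over $(i,j)\in\Delta$. We claim that
$$
\operatorname{codim}D(\Delta)=\sum_{(i,j)\notin\Delta}d_{ij}.
\tag{2}
$$

For the whole square, both sides vanish. Otherwise, take a minimal cell $(i,j)$ outside $\Delta$; adding it to $\Delta$ gives another diagram. Each cell $(i',j')\in\Delta$ has $i'<i$ or $j'<j$, so
$$
D_{i-1,j}D_{i,j-1}\subseteq D(\Delta)\subseteq A_{i-1}B_{j-1}.
$$
If $ab\in A_i\cap B_j$ with $a\in A_{i-1}$ and $b\in B_{j-1}$, then $a\in B_j$ and $b\in A_i$. Therefore $D_{i,j}\cap D(\Delta)=D_{i-1,j}D_{i,j-1}$, and so $\log|D(\Delta)D_{i,j}:D(\Delta)|=d_{ij}$. Now (2) follows by downward induction on $|\Delta|$.

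In particular,
$$
\operatorname{codim}A_k=\sum_{i>k}d_{ij},\qquad
\operatorname{codim}B_k=\sum_{j>k}d_{ij},\qquad
\operatorname{codim}C_k=\sum_{i+j>k}d_{ij}.
$$
Summing over $k$, we obtain
$$
c(A)=\sum\frac im\,d_{ij},\qquad c(B)=\sum\frac jm\,d_{ij},\qquad c(C)=\sum\frac{i+j}{2m}\,d_{ij}.
$$
Since $\sum_{k<i}(2k+1)=i^2$, the energies are given by the same formulas with the three fractions squared. This proves the assertion about the cost and shows that
$$
\frac{e(A)+e(B)}2-e(C)=\sum\frac{(i-j)^2}{4m^2}\,d_{ij}.
\tag{3}
$$

Finally, suppose that $B_k\not\subseteq A_{k+r}$. Applying (2) to the diagrams $\{i\le k+r\}$ and $\{i\le k+r\text{ or }j\le k\}$, we get
$$
\sum_{i>k+r,\ j\le k}d_{ij}=\log|A_{k+r}B_k:A_{k+r}|\ge1 .
$$
Every cell in this sum has $i-j\ge r+1$. Hence the right-hand side of (3) is at least $(r+1)^2/(4m^2)$. ∎

**Lemma 2.** *If $G$ has a $w$-chain of cost at most $\rho$, then, for each $\rho'>\rho$, it has a $w$-chain of cost at most $\rho'$ consisting of strictly characteristic subgroups.*

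**Proof.** Choose $\varepsilon$ with $0<\varepsilon<1/t$ and $\rho/(1-t\varepsilon)\le\rho'$. Let $e_0\ge0$ be the infimum of the energies of all $w$-chains, of all lengths, whose cost is at most $\rho$. Take such a chain $A$ with $e(A)<e_0+\varepsilon^2/4$. Let $m$ be its length, and put $r=\lfloor\varepsilon m\rfloor$.

Let $\varphi$ be a surjective endomorphism of $G$. The subgroups $B_k=\varphi(A_k)$ form a $w$-chain $B$, and $c(B)\le c(A)$ and $e(B)\le e(A)$ by fact 2. So the chain $C$ from Lemma 1 has cost at most $\rho$. If $B_k\not\subseteq A_{k+r}$ for some $k\le m-r$, then
$$
e(C)\le e(A)-\frac{(r+1)^2}{4m^2}<e(A)-\frac{\varepsilon^2}4<e_0,
$$
which is impossible. Thus $\varphi(A_k)\subseteq A_{k+r}$ for all $\varphi$ and all $k\le m-r$.

Put $m'=m-tr$, so that $m'\ge(1-t\varepsilon)m>0$. Define
$$
A'_k=\prod_\varphi\varphi(A_k)\quad\text{for }k<m',\qquad A'_{m'}=G,
$$
where $\varphi$ runs over all surjective endomorphisms of $G$. These subgroups are strictly characteristic, and $A_k\subseteq A'_k\subseteq A_{k+r}$ for $k<m'$.

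If $i_1+\dots+i_t<m'$, then $(i_1+r)+\dots+(i_t+r)<m$. So the inclusions $A'_k\subseteq A_{k+r}$ show that $A'$ is a $w$-chain of length $m'$. The inclusions $A_k\subseteq A'_k$ give $c(A')\le\frac m{m'}c(A)\le\rho'$. ∎

These two lemmas yield the main result.

**Theorem 1.** *Let $N$ be a subnormal subgroup of finite index $n$ in a group $G$, and let $N$ satisfy an outer commutator identity $w=1$ of weight $t$. Then $G$ has a strictly characteristic subgroup $H$ that satisfies this identity and has index*
$$
|G:H|\le n^t.
$$

**Proof.** Take a series $N=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_l=G$. We show by induction on $s$ that, for each $\delta>0$, the group $G_s$ has a $w$-chain of cost at most $\log|G_s:N|+\delta$ consisting of strictly characteristic subgroups of $G_s$.

For $s=0$, take the chain $(N\subseteq N)$. Suppose that $A$ is such a chain in $G_s$, with $\delta/2$ in place of $\delta$. Its terms are normal in $G_{s+1}$. The last term of a chain does not occur in the condition on $w$, so replacing it by $G_{s+1}$ gives a $w$-chain in $G_{s+1}$. The cost grows by exactly $\log|G_{s+1}:G_s|$, and Lemma 2 completes the induction step.

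Thus $G$ has a $w$-chain $A$ of strictly characteristic subgroups with $c(A)\le\log n+\delta$. Let $m$ be its length, and put
$$
H=A_k,\qquad\text{where } k=\lceil m/t\rceil-1 .
$$
Since $tk<m$, the subgroup $H$ satisfies $w=1$. Each of $A_0,\dots,A_k$ lies in $H$, whence
$$
\frac mt\operatorname{codim}H\le(k+1)\operatorname{codim}H\le m\,c(A).
$$
So $|G:H|\le 2^{t\delta}n^t$. For small $\delta$ this is less than $n^t+1$, and the index is an integer. ∎

The bound cannot be lowered for any $w$, even if $N$ is normal and $G$ is a finite $p$-group. The construction below is a finite version of Milnor's reduced free group [Mil54].

**Example.** *For every outer commutator $w$ of weight $t$ and every $n\not\equiv2\pmod4$, there is a finite nilpotent group with a normal subgroup of index $n$ satisfying $w=1$, in which every characteristic subgroup satisfying $w=1$ has index at least $n^t$.*

**Proof.** A characteristic subgroup of a direct product of finite groups of coprime orders is a product of characteristic subgroups of the factors. So we may assume that $n=q>2$ is a prime power.

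Consider the associative $\mathbb F_q$-algebra whose basis consists of the words in $e_1,\dots,e_t$ with no repeated letter. The product of two words is their concatenation if it has no repeated letter, and zero otherwise. The nonempty words span an ideal $I$ with $I^{t+1}=0$. Let $G$ be the subgroup of the finite nilpotent group $1+I$ generated by the $t$ subgroups $1+\mathbb F_qe_i$, each of order $q$.

Taking the linear part defines an epimorphism
$$
\ell\colon G\to V=\mathbb F_qe_1\oplus\dots\oplus\mathbb F_qe_t .
$$
Since $|G:G'|\le q^t$, its kernel is $G'$. For $a\in I^r$ and $b\in I^s$, we have $[1+a,1+b]\equiv1+ab-ba\pmod{I^{r+s+1}}$. Therefore
$$
w(g_1,\dots,g_t)=1+\widetilde w\bigl(\ell(g_1),\dots,\ell(g_t)\bigr),
$$
where $\widetilde w$ is obtained from $w$ by reading the brackets as ring commutators.

The word $e_1\cdots e_t$ occurs in $\widetilde w(e_1,\dots,e_t)$ with coefficient 1, so $G$ does not satisfy $w=1$. The normal subgroup $N=\ell^{-1}(\mathbb F_qe_2\oplus\dots\oplus\mathbb F_qe_t)$ of index $q$ does satisfy it, because any product of $t$ linear forms in $t-1$ letters is zero.

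Permuting the letters and multiplying them by nonzero scalars gives automorphisms of $G$. Suppose that a subgroup of $V$ is invariant under these maps and contains a vector with coordinate $v_i\ne0$. Then it contains $(\lambda-1)v_ie_i$ for $\lambda\ne0,1$, and hence it equals $V$. So a characteristic subgroup $H$ either lies in $G'$ or satisfies $HG'=G$. In the second case $H=G$, since $G$ is nilpotent. Thus, if $H$ satisfies $w=1$, then $|G:H|\ge|G:G'|=q^t$. ∎

&nbsp;

We now drop the assumption of subnormality. For nilpotency identities we use the following theorem of Zenkov [Zen21], which depends on the classification of finite simple groups: *if $N$ is a nilpotent subgroup of a finite group $G$, then $N\cap N^x\cap N^y$ lies in the Fitting subgroup $F(G)$ for some $x,y\in G$.*

**Lemma 3.** *If $N$ is a nilpotent subgroup of a finite non-nilpotent group $G$, then $G$ has a characteristic subgroup $K\ne G$ with $|G:K|\le|G:NK|^3$.*

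**Proof.** Factor out a subgroup that is maximal among the characteristic subgroups with non-nilpotent quotient. We may then assume that the last term $V\ne1$ of the lower central series of $G$ lies in every nontrivial characteristic subgroup. In particular, the centre and the Frattini subgroup of $G$ are trivial, since otherwise $G$ would be nilpotent.

If $F(G)=1$, then $|G|\le|G:N|^3$ by Zenkov's theorem, and we take $K=1$.

Otherwise $V$ is nilpotent and characteristically simple, so it is an elementary abelian $p$-group. As $G/V$ is nilpotent, $G=P\rtimes Q$, where $P$ is the Sylow $p$-subgroup and $Q$ is a nilpotent $p'$-group. The group $P$ is abelian, because $\Phi(P)\subseteq\Phi(G)=1$. Hence $P=C_P(Q)\times[P,Q]$, where $C_P(Q)\subseteq Z(G)=1$ and $[P,Q]\subseteq V$. So $P=V$. Also $O_{p'}(G)=1$, since this subgroup does not contain $V$. Thus $G/V$ acts faithfully on $V$, and $F(G)=V$.

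Put $a=\log|V|$ and $b=\log|G/V|$. Zenkov's theorem applied to $Q$ gives $|G|\le|G:Q|^3=|V|^3$, that is, $b\le2a$.

Next we use the measuring argument of [ChD89]. For a subgroup $R$ of $G/V$, put
$$
\mu(R)=\frac{\log|R|}{b}+\frac{\log|C_V(R)|}{a}.
$$
We have $|R\cap R'|\,|\langle R,R'\rangle|\ge|R|\,|R'|$, and also
$$
C_V(R\cap R')\supseteq C_V(R)C_V(R'),\qquad C_V(\langle R,R'\rangle)=C_V(R)\cap C_V(R').
$$
Hence $\mu(R\cap R')+\mu(\langle R,R'\rangle)\ge\mu(R)+\mu(R')$. It follows that there is a largest subgroup $R_0$ at which $\mu$ attains its maximum. Then $C_V(R_0)$ is characteristic in $G$, so it is either trivial or equal to $V$, and in the latter case $R_0=1$. In both cases $\mu(R_0)\le1$. Thus $\mu(R)\le1$ for all $R$.

Now let $R=NV/V$ and $\log|R|=xb$, where $0\le x\le1$. If $x\le2/3$, we take $K=V$. Suppose that $x>2/3$. The abelian Sylow subgroup $N\cap V$ of the nilpotent group $N$ is central in $N$. So $\log|N\cap V|\le\log|C_V(R)|\le(1-x)a$, and
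$$
\log|G:N|-\frac{a+b}3\ \ge\ xa+(1-x)b-\frac{a+b}3
=\Bigl(x-\frac13\Bigr)a-\Bigl(x-\frac23\Bigr)b\ \ge\ (1-x)a\ \ge\ 0 .
$$
In this case we take $K=1$. ∎

The next theorem extends the Chermak–Delgado bound $n^2$ to every nilpotency class. It is sharp by the Example.

**Theorem 2.** *If a group $G$ has a nilpotent subgroup $N$ of class at most $c$, where $c\ge2$, and of finite index $n$, then $G$ has a strictly characteristic nilpotent subgroup of class at most $c$ and of index at most $n^{c+1}$.*

**Proof.** We use induction on $n$; the case $n=1$ is trivial. Call a strictly characteristic finite-index subgroup $K\ne G$ *cheap* if $|G:K|\le|G:NK|^3$.

If there is a cheap subgroup $K$, then $|K:K\cap N|=n/|G:NK|<n$. The induction hypothesis applied to $K$, together with fact 3, gives a suitable subgroup of index at most
$$
|G:NK|^3\,\bigl(n/|G:NK|\bigr)^{c+1}\le n^{c+1}.
$$

Suppose that there are no cheap subgroups. It suffices to show that all finite quotients of $G$ are nilpotent. Indeed, $N$ contains a normal finite-index subgroup of $G$, so $N$ is then subnormal and Theorem 1 applies.

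The images of $N$ under the surjective endomorphisms generate a strictly characteristic subgroup containing $N$. If it were proper, it would be cheap. So $G$ is generated by finitely many nilpotent finite-index subgroups $N_1,\dots,N_k$. Let $E$ be a normal finite-index subgroup of $G$ contained in all of them.

Let $\mathcal L$ be the set of normal finite-index subgroups $L$ such that $G/L$ is not nilpotent but all its proper quotients are. We must show that $\mathcal L$ is empty.

We claim that $E\subseteq L$ for each $L\in\mathcal L$. The group $S=G/L$ has a unique minimal normal subgroup $V$, and $S/V$ is nilpotent. If $E\not\subseteq L$, then $V$ lies in the image of $E$, and hence in the image of every $N_i$. In particular, $V$ is an elementary abelian $p$-group. The Sylow $p$-subgroup of $S$ is normal, so it centralises the minimal normal subgroup $V$. The $p'$-elements in the image of $N_i$ also centralise $V$, because this image is nilpotent and contains $V$. Thus $V$ is central and $S$ is nilpotent. This contradiction proves the claim.

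Suppose that $\mathcal L$ is nonempty. By the claim, $D=\bigcap_{L\in\mathcal L}L$ has finite index, and $G/D$ is not nilpotent. The set $\mathcal L$ is closed under taking preimages under surjective endomorphisms, so $D$ is strictly characteristic. Each surjective endomorphism of $G$ therefore induces an automorphism of the finite group $G/D$. Applying Lemma 3 to $G/D$ and $ND/D$ and taking the preimage, we obtain a cheap subgroup of $G$. This is a contradiction. ∎

For the remaining identities we use the Pálfy–Wolf theorem ([Pál82], [Wol82]) in the following form: *a solvable primitive permutation group of degree $d$ has order at most $d^{13/4}$.* The next lemma is a routine consequence of it.

**Lemma 4.** *Each subgroup $N$ of a finite solvable group $G$ contains a subgroup that is subnormal in $G$ and has index at most $|G:N|^{13/4}$ in $G$.*

**Proof.** We use induction on $|G|$ and may assume that $N\ne G$. Let $M$ be a maximal subgroup containing $N$, and let $K$ be the intersection of the conjugates of $M$. Then $G/K$ acts faithfully and primitively on the cosets of $M$, so
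$$
|G:K|\le|G:M|^{13/4}\le|G:NK|^{13/4}.
$$
It remains to apply the induction hypothesis to the subgroup $N\cap K$ of $K$, whose index in $K$ is $|G:N|/|G:NK|$. ∎

Recall that $\beta$ denotes an absolute constant such that $|X:\operatorname{Rad}X|\le|X:Y|^\beta$ for every finite group $X$ and every solvable subgroup $Y$, where $\operatorname{Rad}X$ is the solvable radical. Its existence was proved in [BGP97] using the classification of finite simple groups.

**Theorem 3.** *Let $N$ be any subgroup of finite index $n$ in a group $G$, and let $N$ satisfy an outer commutator identity $w=1$ of weight $t$. Then $G$ has a strictly characteristic subgroup $H$ that satisfies this identity and has index*
$$
|G:H|\le n^{\max(\beta,\ 13t/4)}.
$$
*If $G$ is solvable, the exponent can be taken to be $13t/4$.*

**Proof.** By induction on $t$, the subgroup $w(N,\dots,N)$ contains the $(t-1)$-th derived subgroup of $N$. So $N$ is solvable. Let $N_0$ be the intersection of its conjugates, and let $R/N_0$ be the solvable radical of the finite group $G/N_0$. Then $R$ is the largest solvable normal subgroup of $G$, so it is strictly characteristic. The group $G/R$ has trivial solvable radical, whence $|G:R|\le|G:NR|^\beta$.

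By Lemma 4 applied to $R/N_0$, the subgroup $N\cap R$ contains a subnormal subgroup of $R$ whose index in $R$ is at most $|R:N\cap R|^{13/4}$. Theorem 1 now gives a strictly characteristic subgroup $H$ of $R$ that satisfies $w=1$ and has $|R:H|\le|R:N\cap R|^{13t/4}$. By fact 3, $H$ is strictly characteristic in $G$. Both estimates follow, since $n=|G:NR|\cdot|R:N\cap R|$, and $R=G$ when $G$ is solvable. ∎

**Remark 1.** In Theorem 1, a single subgroup $H$ of index at most $n^t$ can be made to satisfy all outer commutator identities of weight at most $t$ that hold in $N$. It is enough to impose the condition in the definition of a chain for all these words at once; the proofs do not change. In [KlMi15], such a subgroup was obtained with the estimate (1).

**Remark 2.** Lemmas 1 and 2 and the last paragraph of the proof of Theorem 1 also apply to a multilinear identity of degree $t$ in an arbitrary algebra over a field. One takes subspaces (or left, right, or two-sided ideals) in place of normal subgroups, sums in place of products, and the usual codimension. Hence the estimate $\operatorname{codim}H\le f^{t-1}(\operatorname{codim}N)$ in Theorem 2 of [KhKMM09] can be replaced by $\operatorname{codim}H\le t\cdot\operatorname{codim}N$.

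**Remark 3.** One question remains open. When $N$ is not subnormal and the identity is not a nilpotency identity, we have shown only that the best exponent lies between $t$ and $\max(\beta,13t/4)$. We do not know whether the bound $n^t$ holds in this case too.

## References

[BGP97] Babai L., Goodman A.J., Pyber L. Groups without faithful transitive permutation representations of small degree // J. Algebra. 1997. V.195. P.1–29.

[ChD89] Chermak A., Delgado A. A measuring argument for finite groups // Proc. Amer. Math. Soc. 1989. V.107. P.907–914.

[Der22] Derksen H. The $G$-stable rank for tensors and the cap set problem // Algebra Number Theory. 2022. V.16. P.1071–1097.

[Kem78] Kempf G.R. Instability in invariant theory // Ann. of Math. 1978. V.108. P.299–316.

[KhKMM09] Khukhro E.I., Klyachko A.A., Makarenko N.Yu., Melnikova Yu.B. Automorphism invariance and identities // Bull. London Math. Soc. 2009. V.41. no.5. P.804–816.

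[KhM07] Khukhro E.I., Makarenko N.Yu. Large characteristic subgroups satisfying multilinear commutator identities // J. London Math. Soc. 2007. V.75. no.3. P.635–646.

[KlL21] Klyachko A.A., Luneva N.M. Invariant systems of representatives, or the cost of symmetry // Discrete Math. 2021. V.344. See also arXiv:1908.03315.

[KlM09] Klyachko A.A., Melnikova Yu.B. A short proof of the Khukhro–Makarenko theorem on large characteristic subgroups with laws // Sb. Math. 2009. V.200. no.5. P.661–664.

[KlMi15] Klyachko A.A., Milentyeva M.V. Large and symmetric: the Khukhro–Makarenko theorem on laws — without laws // J. Algebra. 2015. V.424. P.222–241.

[Mil54] Milnor J. Link groups // Ann. of Math. 1954. V.59. P.177–195.

[Pál82] Pálfy P.P. A polynomial bound for the orders of primitive solvable groups // J. Algebra. 1982. V.77. P.127–137.

[PSz02] Podoski K., Szegedy B. Bounds in groups with finite abelian coverings or with finite derived groups // J. Group Theory. 2002. V.5. no.4. P.443–452.

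[Vd00] Vdovin E.P. Large normal nilpotent subgroups of finite groups // Siberian Math. J. 2000. V.41. no.2. P.246–251.

[Wol82] Wolf T.R. Solvable and nilpotent subgroups of $GL(n,q^m)$ // Canad. J. Math. 1982. V.34. P.1097–1111.

[Zen21] Zenkov V.I. Intersections of three nilpotent subgroups in a finite group // Siberian Math. J. 2021. V.62. no.4. P.621–637.

[Zh26] Zheng S. The optimal exponent in the Babai–Goodman–Pyber theorem // arXiv:2611.32149. 2026.
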